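# Approximating replica placement within a sublinear function of treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aggarwal et al. gave an $O(t)$-approximation for replica placement with hard capacities on graphs of treewidth $t$. We give a polynomial-time $O(\sqrt{t\log t})$-approximation, and an $O(\sqrt{\log t})$-approximation running in time $f(t)\,n^{O(1)}$. Both algorithms are deterministic, violate no constraint, and extend to directed graphs with arbitrary nonnegative lengths. We also show that a polynomial-time ratio $O(t^{1/2-\varepsilon})$ would solve 3SAT with $M$ clauses in time $2^{M^{1-\Omega(1)}}$.

## 1. Introduction

An instance of *replica placement* (RP) consists of a digraph $G=(V,E)$ with nonnegative rational arc lengths, a set of *sites* in $V$, a capacity $W>0$, and a set $A$ of clients. Client $a$ has a location $\mathrm{att}(a)\in V$, a request $r(a)\in[0,W]$ and a radius $d_{\max}(a)$. It can *access* a site $v$ if $\mathrm{dist}(\mathrm{att}(a),v)\le d_{\max}(a)$.

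A solution opens at most one replica at each site. Each client either receives a dedicated replica or is assigned entirely to one open site that it can access. The total request assigned to a site is at most $W$. The goal is to minimize the number of replicas.

The problem studied in [1] is the case where $G$ is undirected, all lengths are 1, and every vertex is a site. As in [1], the input includes a tree decomposition of the underlying undirected graph, of width at most $t$. We take $t\ge2$, write $n$ for the input length, and use base-2 logarithms.

### Previous results

RP has an $O(\log n)$-approximation through capacitated set cover (Chuzhoy and Naor [9]; see [1]). Arora et al. obtained a constant ratio on rooted trees [2], and ratio $O(\Delta+t)$ on acyclic digraphs of maximum degree $\Delta$ [3]. The main theorem of Aggarwal, Chakaravarthy, Gupta, Sabharwal, Sharma and Thakral [1] is a polynomial-time $O(t)$-approximation. To our knowledge, no ratio $o(t)$ was known, even in time $f(t)n^{O(1)}$. The linear program used in [1] has integrality gap $\Omega(t)$ (see Section 8).

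### New results

**Theorem 1.** RP has a deterministic polynomial-time $O(\sqrt{t\log t})$-approximation. Moreover, for every integer $z\ge1$ it has a deterministic $O(t/z+z)$-approximation running in time $(2z)^{O(z)}n^{O(1)}$.

**Theorem 2.** RP has a deterministic $O(\sqrt{\log t})$-approximation running in time $f(t)\,n^{O(1)}$, for a computable function $f$.

All hidden constants, including the exponents of $n$, are absolute. The next theorem limits further improvement of Theorem 1.

**Theorem 3.** Let $0<\gamma<1/2$. Suppose that RP, even in the model of [1], has a polynomial-time $O(t^\gamma)$-approximation. Then for every $\beta>\gamma/(1-\gamma)$, 3SAT with $M$ clauses can be solved in time $2^{O(M^\beta)}$. The same conclusion follows from a polynomial-time $O(m^\gamma)$-approximation for Set Cover with $m$ sets.

Thus a polynomial-time ratio $t^{o(1)}$ would solve 3SAT in time $2^{O(M^\beta)}$ for every $\beta>0$. Any exponent below $1/2$ would do so for some $\beta<1$. We state this as an implication rather than assume the Exponential Time Hypothesis, since a refutation of that hypothesis has been announced (see [17, §1]). For Set Cover, ratio $O(\sqrt m)$ and conditional hardness for smaller ratios were known [18, 7].

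### Ideas and credits

We first find a small set of sites such that, on average, a site of the fractional solution is closer than this set to only a few vertices of any separator we use. These few vertices can be enumerated. A general rounding lemma (Lemma 3) finds the set, and also handles the hard capacities.

Several ingredients come from earlier work:

- Saturating sites first, and cutting the decomposition by fractional weight, come from [1].
- The set of sites just described is inspired by approximately stable committees [16].
- Separating highly and lightly covered clients is standard in partition set cover [15]. Taking large marginal gains before sampling appears in [4].
- We use the round-or-cut method [8].
- Lemma 9 is a weak algorithmic form of a theorem of Bárány and Lehel [5].
- Section 8 uses the subgrid decoding idea of [13], and a gadget like the acceptance families of [17].

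## 2. From capacities to coverage

### Normalization

Scale so that $W=1$. Replace every zero request by $\delta/(|A|+1)$, where $\delta$ is the least positive request ($\delta=1$ if there is none). This at most doubles the optimum: an overloaded site is repaired by giving a dedicated replica to one of its clients of originally positive request. A client of request 1 now occupies a whole replica, so we give it a dedicated one and delete it. Hence we assume $A\ne\emptyset$ and $0<r(a)<1$ for all $a$.

For each client $a$, add a site $v_a$ with an arc of length 0 from $v_a$ to $\mathrm{att}(a)$, and move $a$ to $v_a$. Only $a$ can access $v_a$, so this site models its dedicated replica. The width stays at most $t$. Let $\mathrm{OPT}$ be the optimum of the resulting instance.

For $e\in[0,1]^A$, say that a set $F$ of sites *carries* $e$ if there are numbers $x_{au}\ge0$, indexed by the accessible pairs with $u\in F$, such that
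$$\sum_{u}x_{au}=e_a\quad(a\in A),\qquad \sum_a r(a)x_{au}\le1\quad(u\in F).$$
A client is *split* if at least two of its variables are positive.

**Lemma 1.** If $F$ carries $e$, a solution $x$ with at most $|F|$ split clients can be found in polynomial time.

*Proof.* Discard the clients with $e_a=0$, and suppose that $h$ clients remain. A basic solution has at most $h+|F|$ positive variables, and each remaining client has at least one. ∎

### Saturated sites

Let $\mathrm{flow}(S)$ be the largest total request that a set $S$ of sites can serve fractionally. For $B\subseteq A$, let $\Gamma(B)$ be the set of sites accessible to some client of $B$. By max-flow min-cut,
$$r(A)-\mathrm{flow}(S)=\max_{B\subseteq A}\big(r(B)-|\Gamma(B)\cap S|\big).\tag{1}$$

Start with $F=\emptyset$. While some site $v$ has $\mathrm{flow}(F+v)=\mathrm{flow}(F)+1$, add it to $F$. Fix the final set $F$. Then $|F|=\mathrm{flow}(F)\le r(A)\le\mathrm{OPT}$.

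Let $U$ be the set of sites outside $F$. It contains every $v_a$, because $r(a)<1$. Let $N(a)$ be the set of sites in $U$ accessible to $a$. For $S\subseteq U$, the set of clients *covered* by $S$ is
$$\mathrm{cov}(S)=\{a:N(a)\cap S\neq\emptyset\}.$$
Call $S$ *sufficient* if $F$ carries the indicator vector of $A\setminus\mathrm{cov}(S)$. The sites in $U$ used by an optimal solution form a sufficient set. The definition ignores the capacities of $S$, which the next lemma justifies.

**Lemma 2.** From a sufficient set $S$, a solution of cost at most $2(|F|+|S|)$ can be found in polynomial time.

*Proof.* The function $\psi(B)=r(B)-|\Gamma(B)\cap F|$ is supermodular. Let $\psi^*$ be its maximum.

For $v\in U$ we have $\mathrm{flow}(F+v)<\mathrm{flow}(F)+1$. By (1), some $B_v\subseteq A$ satisfies $\psi(B_v)-\mathbf 1[v\in\Gamma(B_v)]>\psi^*-1$. Therefore $v\notin\Gamma(B_v)$ and $\psi(B_v)>\psi^*-1$. For every $B\subseteq A$ it follows that
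$$\psi(B\cap B_v)\ge\psi(B)+\psi(B_v)-\psi(B\cup B_v)\ge\psi(B)-1.$$

Given $B$, intersect it successively with $B_v$ for each $v\in S\cap\Gamma(B)$. The resulting set $B'$ contains no client covered by $S$, so $\psi(B')\le0$ by sufficiency. Hence $\psi(B)\le|S\cap\Gamma(B)|$.

By (1), $F\cup S$ carries the all-ones vector. Apply Lemma 1 and give each split client a dedicated replica. ∎

### The relaxation

For an integer $k$ with $\max(1,|F|)\le k\le|A|$, let $P_k$ be the polytope of points $(y,c)\in[0,1]^U\times[0,1]^A$ satisfying
$$y(U)\le k,\qquad c_a\le y(N(a))\quad(a\in A),\qquad F\text{ carries }\mathbf 1-c.$$
If $S$ is sufficient and $|S|\le k$, then $(\mathbf 1_S,\mathbf 1_{\mathrm{cov}(S)})\in P_k$. We extend $y$ by zero to all of $V$.

## 3. A simultaneous progress lemma

**Lemma 3.** Let $y\in\mathbb Q_{\ge0}^U$ satisfy $y(U)\le k$, and let $g>0$. Let $\varphi_1,\dots,\varphi_m:2^U\to\mathbb Q_{\ge0}$ be nondecreasing and computable in polynomial time. Suppose that
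$$\varphi_i(S)<1\quad\Longrightarrow\quad\sum_{v\in U}y_v\big(\varphi_i(S+v)-\varphi_i(S)\big)\ge 1/g.$$
Then we can find a set $S$ with $\varphi_i(S)\ge1$ for all $i$ and $|S|\le4\lceil gk\rceil+2m$. The algorithm is deterministic and takes time polynomial in its input and $gk$.

*Proof.* If $y(U)=0$, the empty set works. Otherwise put $K=\lceil gk\rceil$. A random site drawn proportionally to $y$ has expected marginal gain at least $1/K$ for any function whose current value is below 1.

Maintain a common set $C$. For each pair $(i,\ell)\in[m]\times[K]$, also maintain a private set $S_{i\ell}$ and a weight $\omega_{i\ell}$. Initially all sets are empty and $\omega_{i\ell}=2^{-\ell}$. A pair is *live* while $\varphi_i(C\cup S_{i\ell})<1$. Let $\Delta_{i\ell}(v)$ be the marginal gain of $v$ for $\varphi_i$ at $C\cup S_{i\ell}$.

Perform $4K$ rounds of the following two steps.

1. For each pair, as long as it is live and some $v$ has $\Delta_{i\ell}(v)\ge1/\ell$, add such a $v$ to $S_{i\ell}$.
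2. Choose $v$ minimizing the sum, over live pairs, of
$$\omega_{i\ell}\cdot\frac{1-\ell\Delta_{i\ell}(v)/2}{1-\ell/(2K)}.$$
Make these numbers the new weights of those pairs, and add $v$ to $C$.

For a random $v$, each fraction in step 2 has expectation at most 1. So the total weight of the live pairs never increases, and it is always at most $m$.

Consider a pair $(i,\ell)$ that is live at the end. Each of its gains in step 2 was less than $1/\ell$, and these gains sum to less than 1. Since $1-x/2\ge2^{-x}$ on $[0,1]$, its final weight is at least
$$2^{-\ell}\cdot2^{-\ell}\cdot\big(1-\ell/(2K)\big)^{-4K}\ge4^{-\ell}e^{2\ell}\ge1.$$
Thus at most $m$ pairs are live at the end.

The pair $(i,K)$ is not live after step 1 of the first round, because a gain of $1/K$ is always available to it. Let $\ell_i$ be least such that $(i,\ell_i)$ is not live at the end. Then $\sum_i(\ell_i-1)\le m$. Also $|S_{i\ell}|\le\ell$, since each insertion gains at least $1/\ell$ and happens while the value is below 1. Output $C\cup\bigcup_iS_{i\ell_i}$. ∎

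Throughout, let $\theta=23/24$.

**Lemma 4.** Let $(y,c)\in P_k$, and let $B_1,\dots,B_m\subseteq A$ with $m\le k+1$. Suppose that $0\le e_a\le\min(\theta,c_a)$ for all clients in these sets. In polynomial time we can find $S\subseteq U$ with $|S|=O(k)$ and
$$r(B_i\cap\mathrm{cov}(S))\ge Q_i:=\sum_{a\in B_i}r(a)e_a\qquad\text{for all }i.$$

*Proof.* Ignore indices with $Q_i=0$, and set $\varphi_i(S)=r(B_i\cap\mathrm{cov}(S))/Q_i$. If $\varphi_i(S)<1$, the sum in Lemma 3 equals
$$\frac1{Q_i}\sum_{a\in B_i\setminus\mathrm{cov}(S)}r(a)\,y(N(a))\ \ge\ \frac{Q_i-\theta\, r(B_i\cap\mathrm{cov}(S))}{Q_i}\ \ge\ 1-\theta.$$
Apply Lemma 3 with $g=24$. ∎

## 4. The rounding framework

Fix $(y,c)\in P_k$. Call a client $a$ *high* if $c_a\ge\theta$.

### Budgets

**Lemma 5.** In polynomial time we can find disjoint sets $H_1,\dots,H_m$ of high clients, with $m\le k+1$, that have the following property. Define the *budgets* $q_i=\sum_{a\in H_i}r(a)(1-c_a)$. Any $S\subseteq U$ that *meets the budgets*, meaning
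$$r(H_i\setminus\mathrm{cov}(S))\le q_i\qquad\text{for all }i,$$
can be turned in polynomial time into a solution of cost $O(|S|+k)$.

*Proof.* Apply Lemma 1 to $F$ and $\mathbf 1-c$. Let $A_0=\{a:c_a=1\}$. For $u\in F$, let $A_u$ consist of the clients whose only positive variable is $x_{au}$. These $|F|+1$ classes contain all clients except at most $|F|$ split ones. Let the sets $H_i$ be the high parts of the classes.

Given $S$, add $v_a$ for each split client $a$. Also add the set from Lemma 4, applied to the non-high parts of the classes with $e_a=c_a$. In each class, the uncovered request is now at most the sum of $r(a)(1-c_a)$ over the class.

This sum is 0 for $A_0$, so $A_0$ is fully covered. It is at most 1 for $A_u$, so $u$ can serve the uncovered clients of $A_u$. The enlarged set is therefore sufficient, and Lemma 2 applies. ∎

The vector $y/\theta$ fractionally covers all high clients. The greedy set cover algorithm therefore covers them with $O(k\log n)$ sites. Trying all $k$ gives a polynomial-time **$O(\log n)$-approximation** in our model.

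### Lotteries

A *lottery* with parameters $(R,p,s)$ consists of a set $R\subseteq U$, a partition $C_1,\dots,C_p$ of $A$, and explicitly listed distributions $\mathcal D_1,\dots,\mathcal D_p$ on subsets of $U$ of size at most $s$. We require
$$\Pr_{T\sim\mathcal D_j}[a\notin\mathrm{cov}(R\cup T)]\le1-c_a\qquad\text{for every high }a\in C_j.\tag{2}$$

**Lemma 6.** Given a lottery with $s\ge2$, we can meet the budgets, in time polynomial in the input and the lottery, with a set of either of the following sizes:

- (a) at most $|R|+s(p+m)$;
- (b) at most $|R|+O\big(\sqrt{\log s}\,(sp+k)\big)$.

*Proof.* Put $u_{ij}(T)=r\big((H_i\cap C_j)\setminus\mathrm{cov}(R\cup T)\big)$. By (2),
$$\sum_j\mathbb E_{T\sim\mathcal D_j}u_{ij}(T)\le q_i.\tag{3}$$

(a) Take variables $\mu_{jT}\ge0$ for $T$ in the support of $\mathcal D_j$, subject to
$$\sum_T\mu_{jT}=1\quad(j\in[p]),\qquad\sum_{j,T}\mu_{jT}u_{ij}(T)\le q_i\quad(i\in[m]).$$
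The system is feasible by (3). A basic solution has at most $p+m$ positive variables. Let $S$ be the union of $R$ and the corresponding sets $T$. The uncovered request in $H_i\cap C_j$ is at most $u_{ij}(T)$ whenever $\mu_{jT}>0$, and hence at most $\sum_T\mu_{jT}u_{ij}(T)$. So $S$ meets the budgets.

The same argument meets any chosen $m'$ budgets by adding at most $s(p+m')$ sites to $R$.

(b) Let $h=\lceil\sqrt{\log s}\rceil$. Start with $S=R$ and $I=\{i:q_i>0\}$, and perform $h$ rounds as follows.

For each $j$, add to $S$ a set $T$ from the support of $\mathcal D_j$ that minimizes $\sum_{i\in I}u_{ij}(T)/q_i$. By (3), we then have
$$\sum_{i\in I}\frac{r(H_i\setminus\mathrm{cov}(S))}{q_i}\le|I|.$$
Remove from $I$ every index whose term is at most $2^h$. At most a $2^{-h}$ fraction of $I$ remains.

These rounds add at most $hsp$ sites. By (3), all zero budgets are met after the first round. At the end $|I|\le m2^{-h^2}\le m/s$, so part (a) meets the budgets in $I$ with at most $sp+m$ further sites.

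Every other index has uncovered request at most $2^hq_i$. Apply Lemma 4 to the sets $H_i\setminus\mathrm{cov}(S)$ with $e_a=1/2$. This halves all their uncovered requests using $O(k)$ sites. Doing so $h$ times meets all the budgets. ∎

### Round or cut

A *test* is a system of linear inequalities in $(y,c)$ and auxiliary variables. A point *passes* the test if it extends to a solution of the system. The test is *valid* if $(\mathbf 1_S,\mathbf 1_{\mathrm{cov}(S)})$ passes it for every $S\subseteq U$.

**Lemma 7.** Suppose that a procedure, given $k$ and $(y,c)\in P_k$, writes down valid tests of encoding length at most $L$, where $L$ does not depend on the point. Suppose that it produces a solution of cost at most $\rho k$ whenever the point passes all these tests. Then a solution of cost at most $\rho\cdot\mathrm{OPT}$ can be found using $\mathrm{poly}(n,L)$ time and calls to the procedure, on points of length $\mathrm{poly}(n,L)$.

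*Proof.* Let $Q_k$ be the set of points of $P_k$ that pass all valid tests of length at most $L$. It is a polytope described by inequalities of length $\mathrm{poly}(n,L)$, and it is nonempty for $k=\mathrm{OPT}$.

Given a separation oracle for such a polytope, the ellipsoid method finds a point in it, or reports that it is empty, in oracle-polynomial time [14, Theorem 6.4.1]. Run this method on $Q_k$.

If a queried point lies outside $P_k$, or fails a test written for it, linear programming and Farkas' lemma give a separating inequality of length $\mathrm{poly}(n,L)$. Otherwise the procedure produces a solution, and we stop. If the method itself outputs a point of $Q_k$, call the procedure on that point.

For $k=\mathrm{OPT}$ we must obtain a solution. Try every $k$ and return the cheapest solution found. ∎

## 5. Portals

Let $\tau=2(t+1)$. For $x\in V$, let $\pi(x)\in U$ minimize $\mathrm{dist}(x,\cdot)$. The following lemma uses the standard closure under least common ancestors (see, e.g., [12]).

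**Lemma 8.** Let $w\ge0$ be vertex weights of total $Y$, and let $\varepsilon>0$. In polynomial time we can find a partition $C_1,\dots,C_p$ of $A$ (empty parts allowed), disjoint sets $I_j\subseteq V$, and sets $X_j\subseteq V$ such that
$$w(I_j)\le\varepsilon,\qquad|X_j|\le\tau,\qquad p\le1+6Y/\varepsilon,\qquad\sum_j|X_j|\le7\tau Y/\varepsilon,$$
and the following property holds.

**(P)** If $a\in C_j$ and $v\in N(a)\setminus I_j$, then there is $x\in X_j$ with $\mathrm{dist}(x,v)<\infty$ such that every $u\in U$ with $\mathrm{dist}(x,u)\le\mathrm{dist}(x,v)$ belongs to $N(a)$. In particular, $\pi(x)\in N(a)$.

*Proof.* Root the decomposition and make it binary by duplicating bags. The *home* of a vertex is the highest node whose bag contains it. Place the weight of each vertex at its home.

Working upwards, mark a node if its subtree, excluding the subtrees of previously marked nodes, has weight greater than $\varepsilon$. At most $Y/\varepsilon$ nodes are marked. Close the marked set under least common ancestors, obtaining $M\le2Y/\varepsilon$ marked nodes.

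The unmarked nodes form at most $2M+1$ components, each of weight at most $\varepsilon$. Each component has at most one marked neighbour above it and, by the closure, at most one below it.

Create one group for each marked node, with $I_j=\emptyset$ and $X_j$ its bag. Create one group for each component, with $I_j$ the set of vertices whose home is in it, and $X_j$ the union of the bags of its marked neighbours. Put client $a$ in the group containing the home of $v_a$.

Then $p\le3M+1$. If $M=0$, the only set $X_j$ is empty. Otherwise $Y/\varepsilon\ge1$, so $p\le7Y/\varepsilon$. This proves the numerical bounds.

We claim that every path from $v_a$, where $a\in C_j$, to a vertex outside $I_j$ meets $X_j$. For the group of a marked node, $v_a\in X_j$. For the group of a component, the path has an edge $bb'$ with $b\in I_j$ and $b'\notin I_j$. If $b\notin X_j$, then all bags containing $b$ lie in the component. So $b'$ occurs in the component while its home is outside it, which forces $b'\in X_j$.

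To obtain (P), take $x\in X_j$ on a shortest path from $v_a$ to $v$, and use the triangle inequality. ∎

## 6. Proof of Theorem 1

Fix $z\ge1$. We describe a procedure for Lemma 7. Given $(y,c)\in P_k$, apply Lemma 8 with $w=y$ and $\varepsilon=1/4$. Then $p=O(k)$.

### Step 1: a set of sites that is rarely beaten

For $R\subseteq U$ define
$$L_x(R)=\{v\in U:\mathrm{dist}(x,v)<\mathrm{dist}(x,R)\},\qquad b_j(R)=\sum_{x\in X_j}y(L_x(R)),$$
where $\mathrm{dist}(x,\emptyset)=\infty$. We find $R$ such that
$$|R|=O\big(k(1+t/z)\big),\qquad b_j(R)\le z/4\quad\text{for all }j.\tag{4}$$

Adding $v\in L_x(R)$ to $R$ removes from $L_x(R)$ every $u$ with $\mathrm{dist}(x,u)\ge\mathrm{dist}(x,v)$. Any two sites satisfy this inequality in at least one order. Hence
$$\sum_vy_v\big(y(L_x(R))-y(L_x(R+v))\big)\ge\tfrac12\,y(L_x(R))^2.$$
Summing over $x\in X_j$ and using Cauchy–Schwarz gives
$$\sum_vy_v\big(b_j(R)-b_j(R+v)\big)\ge\frac{b_j(R)^2}{2\tau}.\tag{5}$$

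Put $\zeta=z/4$ and $\varphi_j(R)=2\zeta/(\zeta+b_j(R))$. This function is nondecreasing, and it is at least 1 exactly when $b_j(R)\le\zeta$. If $b_j(R)>\zeta$, then
$$\varphi_j(R+v)-\varphi_j(R)\ge\frac{\zeta\,\big(b_j(R)-b_j(R+v)\big)}{2\,b_j(R)^2}.$$
By (5), Lemma 3 applies with $g=4\tau/\zeta=16\tau/z$. This gives (4).

### Step 2: the tests

Partition $X_j$ into at most $z^2$ blocks, each of size at most $\lceil\tau/z^2\rceil$. Let $\mathcal T_j$ be the family of sets $\pi(Z)$, where $Z$ is a union of at most $z$ blocks. It has at most $(z^2+1)^z$ members, each of size at most $\tau/z+z$.

Now regard $R$, $I_j$, $X_j$, $C_j$ and the sets $L_x(R)$ as fixed. The test for group $j$ has variables $\lambda_T\ge0$ for $T\in\mathcal T_j$, and the constraints
$$\sum_T\lambda_T\ \ge\ 1-y(I_j)-\frac1z\sum_{x\in X_j}y(L_x(R)),\tag{6}$$
$$\sum_{T:\ a\notin\mathrm{cov}(R\cup T)}\lambda_T\ \le\ 1-c_a\qquad(a\in C_j).\tag{7}$$
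Its encoding length is $(2z)^{O(z)}n^{O(1)}$.

To check validity, substitute $(\mathbf 1_S,\mathbf 1_{\mathrm{cov}(S)})$. If the right side of (6) is at most 0, take $\lambda=0$. Otherwise $S\cap I_j=\emptyset$, and the set
$$Z=\{x\in X_j:S\cap L_x(R)\ne\emptyset\}$$
has fewer than $z$ elements. Choose $T\in\mathcal T_j$ containing $\pi(Z)$. Set $\lambda_T=1$ and all other variables to 0. Then (6) holds, and so does (7) for clients not covered by $S$.

Suppose that $a\in C_j$ is covered by $v\in S$, and take $x$ from (P). If $x\in Z$, then $\pi(x)\in T$ covers $a$. If $x\notin Z$, then $\mathrm{dist}(x,R)\le\mathrm{dist}(x,v)<\infty$, so $R$ covers $a$. Thus (7) holds for $a$ too.

### Step 3: rounding

Suppose that the given point passes every test. By (4), (6) and $y(I_j)\le1/4$, we have $\sum_T\lambda_T\ge1/2$. Normalize $\lambda$ to a distribution. By (7), a draw $T$ leaves $a\in C_j$ uncovered by $R\cup T$ with probability at most $2(1-c_a)$.

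Let $\mathcal D_j$ be the distribution of the union of two independent draws. For a high client, the failure probability is at most $4(1-c_a)^2\le1-c_a$. We therefore have a lottery with $s=2(\tau/z+z)$.

Lemmas 5 and 6(a) give a solution of cost
$$O\big(|R|+s(p+m)+k\big)=O\big(k(t/z+z)\big).$$
Lemma 7 now gives the second statement of Theorem 1.

For the first statement, distinguish two cases.

- If $\log n\le\sqrt{t\log t}$, use the $O(\log n)$-approximation from Section 4.
- Otherwise take $z=\lceil\sqrt{t/\log t}\,\rceil$. The ratio is $O(\sqrt{t\log t})$, and the running time is $2^{O(\sqrt{t\log t})}n^{O(1)}=n^{O(1)}$. ∎

## 7. Proof of Theorem 2

Say that two sites $u,u'$, possibly equal, *dominate* a site $v$ on $X\subseteq V$ if
$$\min\{\mathrm{dist}(x,u),\mathrm{dist}(x,u')\}\le\mathrm{dist}(x,v)\qquad\text{for all }x\in X.$$

**Lemma 9.** Let $X\subseteq V$ and $M=2^{2^{|X|}}+1$. In polynomial time we can find $U_X\subseteq U$ of size $O(M^3\log n)$ such that every site in $U$ is dominated on $X$ by two sites of $U_X$.

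*Proof.* By the Erdős–Szekeres theorem, a sequence of length $b^2+1$ has a weakly monotone subsequence of length $b+1$. Apply this once for each $x\in X$. It follows that any sequence of $M$ sites has a three-term subsequence on which every function $\mathrm{dist}(x,\cdot)$, $x\in X$, is monotone. The outer two terms dominate the middle one.

By double counting, any $h\ge M$ sites contain at least $\binom h3/\binom M3$ triples in which two members dominate the third. So some pair dominates at least
$$\frac{\binom h3}{\binom M3\binom h2}\ge\frac{h}{2M^3}$$
of these sites.

Repeatedly add to $U_X$ a pair that dominates the most sites not yet dominated. After $O(M^3\log n)$ rounds, fewer than $M$ sites remain. Each further round removes at least one. ∎

We again describe a procedure for Lemma 7. Let $(y,c)\in P_k$ and put $\kappa=\min(k,\tau)$.

### Step 1: two levels of groups

Apply Lemma 8 with $w=y$ and $\varepsilon=\tau$, and let $R=\pi(\bigcup_jX_j)$. Then
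$$|R|\le7k,\qquad y(I_j)\le\kappa,\qquad p\kappa\le7k.\tag{8}$$
By (P), every $a\in C_j\setminus\mathrm{cov}(R)$ satisfies $N(a)\subseteq I_j$.

Fix $j$. Apply Lemma 8 again, with $w$ equal to $y$ on $I_j$ and zero elsewhere, and with $\varepsilon=1/(24\kappa)$. This gives sets $C'_l,I'_l,X'_l$ for $l\in[p']$, where $p'=O(t^2)$. Let $X=\bigcup_lX'_l$, so that $|X|=O(t^3)$, and compute $U_X$.

### Step 2: the tests

A *pattern* is a pair $(T,J)$ with
$$T\subseteq U_X,\quad|T|\le4\kappa,\qquad J\subseteq[p'],\quad|J|\le2\kappa.$$
The test for group $j$ has a variable $\lambda_{T,J}\ge0$ for each pattern, and the constraints
$$\sum_{T,J}\lambda_{T,J}\ge1-\frac{y(I_j)}{2\kappa},\tag{9}$$
$$\sum_{T,J:\ l\in J}\lambda_{T,J}\le y(I_j\cap I'_l)\qquad(l\in[p']),\tag{10}$$
$$\sum_{T,J:\ l\notin J,\ a\notin\mathrm{cov}(R\cup T)}\lambda_{T,J}\le1-c_a\qquad(l\in[p'],\ a\in C_j\cap C'_l).\tag{11}$$

To check validity, take $S\subseteq U$ and put $S_j=S\cap I_j$. If $|S_j|\ge2\kappa$, use $\lambda=0$. Otherwise let $T$ consist of a dominating pair from $U_X$ for each site of $S_j$, and let $J=\{l:S_j\cap I'_l\ne\emptyset\}$. The sets $I'_l$ are disjoint, so $(T,J)$ is a pattern. Give it weight 1 and all other patterns weight 0. Then (9) and (10) hold.

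For (11), we need only consider a client $a\in C_j\cap C'_l$ with $l\notin J$ that is covered by some $v\in S$ but not by $R$. Then $v\in S_j$, and hence $v\notin I'_l$. By (P) for the second decomposition, one of the two sites dominating $v$ covers $a$. So $a\in\mathrm{cov}(T)$, as required.

### Step 3: rounding

Suppose that the given point passes every test. By (8) and (9), the total weight of $\lambda$ is at least $1/2$. Normalize it, and draw three independent patterns $(T_1,J_1),(T_2,J_2),(T_3,J_3)$.

By (10), each index $l$ belongs to $J_1$ with probability at most $1/(12\kappa)$. Since $|J_2|\le2\kappa$, the sets $J_1$ and $J_2$ intersect with probability at most $1/6$. Hence $J_1,J_2,J_3$ are pairwise disjoint with probability at least $1/2$. Let $\mathcal D_j$ be the distribution of $T_1\cup T_2\cup T_3$ conditioned on this event.

Let $a\in C_j\cap C'_l$ be high. If the three sets $J_i$ are pairwise disjoint and $a$ remains uncovered, then at least two draws satisfy both $l\notin J_i$ and $a\notin\mathrm{cov}(R\cup T_i)$. By (11), the conditional probability of this is at most
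$$2\cdot3\cdot\big(2(1-c_a)\big)^2=24(1-c_a)^2\le1-c_a.$$

We have a lottery with $s=12\kappa=O(t)$. By (8), $|R|$ and $sp$ are $O(k)$. Lemmas 5 and 6(b) give a solution of cost $O(k\sqrt{\log t})$.

The number of patterns is at most $f_0(t)(\log n)^{O(t)}$ for a computable $f_0$. Since $(\log n)^{O(t)}\le t^{O(t)}n$, the tests and the lottery have size $f_1(t)n^{O(1)}$ for a computable $f_1$. Lemma 7 completes the proof. ∎

## 8. Proof of Theorem 3

Notation in this section is independent of Sections 2–7.

### Hitting Set is a special case of RP

Set Cover with $m$ sets is Hitting Set on a ground set $\Omega$ of size $m$. Given such an instance, with no empty set to be hit, make $\Omega$ a clique. For each set to be hit, add a vertex adjacent to its elements, carrying a client of request 1 and radius 1. Let $W$ be the number of clients.

This graph has an explicit decomposition of width $m$. A replica outside $\Omega$ serves only one client and can be replaced by one in $\Omega$. So the optima agree, and an $O(t^\gamma)$-approximation for RP gives an $O(m^\gamma)$-approximation for Hitting Set.

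Applied to all $\lceil m/2\rceil$-subsets of $\Omega$, this construction also gives the integrality gap mentioned in Section 1. The optimum exceeds $m/2$, while opening every element of $\Omega$ to extent $2/m$ is feasible for the linear program of [1].

It remains to prove the Hitting Set statement. It suffices to obtain time $2^{M^{\beta+o(1)}}$ for every fixed $\beta>\gamma/(1-\gamma)$.

### The starting point

We use the quasilinear PCP theorem [6, 10], together with the standard reduction to bounded occurrence [19]. There are constants $\delta>0$ and $b$, and a polynomial-time map with the following properties. It takes a 3CNF formula with $M$ clauses to a 3CNF formula $\Phi$ with $N\le M\,\mathrm{polylog}\,M$ variables, each in at most $b$ clauses. If the input is satisfiable, so is $\Phi$. Otherwise every assignment violates at least $\delta N$ clauses of $\Phi$. We may assume that $N$ is large.

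Since $\beta>\gamma(1+\beta)$, we can fix an integer $d\ge2$ with
$$\beta-1/d>\gamma(1+\beta).\tag{12}$$
Constants below may depend on $d$. Put $D=\lceil N^{1/d}\rceil$, choose a prime $q\in[2D,4D]$, and set
$$B=\lceil N^\beta\rceil,\qquad s=\lceil D\log q\rceil.$$

Identify the variables of $\Phi$ with distinct points of $\{0,\dots,D-1\}^d\subseteq\mathbb F_q^d$. Interpret zero as false and every other field element as true. A *line* means an axis-parallel line, parametrized by its varying coordinate. There are $\Lambda=dq^{d-1}=O(N)$ lines. Let $\mathcal P$ be the set of univariate polynomials over $\mathbb F_q$ of degree less than $D$, so $|\mathcal P|\le2^s$.

### Signatures

We give each $P\in\mathcal P$ a set $\sigma(P)\subseteq[B]$ of size at most $s$, such that
$$|\{P:\sigma(P)\subseteq Y\}|\le B+2\qquad\text{whenever }Y\subseteq[B],\ |Y|\le B/2.\tag{13}$$

Choose the signatures one at a time. Track the potential $\sum_{|Y|\le B/2}2^{\nu(Y)}$, where $\nu(Y)$ counts the polynomials processed so far whose signatures lie in $Y$. A sample of $s$ independent uniform elements lies in $Y$ with probability at most $2^{-s}$. So some choice multiplies the potential by at most $1+2^{-s}$, and we find one by exhaustive search. The final potential is at most $e\,2^B$, which gives (13).

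### The instance

Let $\Omega=\{\text{lines}\}\times[B]$. For $S\subseteq\Omega$, the *list* of a line $\ell$ consists of the polynomials $P$ with $\{\ell\}\times\sigma(P)\subseteq S$.

A *selection* on a set $\mathcal L$ of lines chooses one polynomial from the list of each line in $\mathcal L$, so that the choices agree wherever two lines meet. It thus gives a value to every point on these lines. Say that $\mathcal L$ *refutes* $S$ if every selection on $\mathcal L$ falsifies some clause whose variables all lie on these lines. Refutation depends only on $S\cap(\mathcal L\times[B])$, and it is preserved when $S$ shrinks.

Let $w=C\log^{2d}N$ for a sufficiently large constant $C$. For each $\mathcal L$ with $|\mathcal L|\le w$, and each $Y\subseteq\mathcal L\times[B]$ refuted by $\mathcal L$, require the set $(\mathcal L\times[B])\setminus Y$ to be hit. Then $S$ is a hitting set exactly when no set of at most $w$ lines refutes it.

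There are at most $(\Lambda+1)^w2^{wB}$ candidate pairs $(\mathcal L,Y)$. Each is checked by trying at most $q^{Dw}$ choices of polynomials. The whole construction, including the signatures, takes time $2^{N^{\beta+o(1)}}$.

### Completeness

Extend a satisfying assignment to a polynomial on $\mathbb F_q^d$ of degree less than $D$ in each variable. On each line, take the signature of its restriction. The resulting set is never refuted, and it has size at most $\Lambda s$.

### Soundness

Suppose that every assignment violates at least $\delta N$ clauses. Put
$$u=\big\lceil\log\big(4\Lambda(B+2)^2\big)\big\rceil=O(\log N),\qquad\eta=\frac{\delta}{4b\,d^2\,8^d\,u^{d-1}}.$$
We show that every $S$ with $|S|\le\eta\Lambda B/2$ is refuted by at most $w$ lines.

Call a line $\ell$ *heavy* if $S$ contains more than $B/2$ elements of $\{\ell\}\times[B]$. At most $\eta\Lambda$ lines are heavy. By (13), every other line has a list of size at most $B+2$.

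For each $i\in[d]$, let $T_i$ consist of $u$ independent uniform elements of $\mathbb F_q$. Distinct members of $\mathcal P$ agree on fewer than $q/2$ points. So with probability at least $3/4$ the following holds.

> (∗) For every $i$ and every non-heavy line in direction $i$, distinct polynomials in its list differ somewhere on $T_i$.

For $x\in\mathbb F_q^d$, let $\mathcal L(x)$ consist of all lines
$$(x_1,\dots,x_{i-1},\ *\ ,t_{i+1},\dots,t_d),\qquad i\in[d],\ t_j\in T_j.$$
There are at most $du^{d-1}$ of them. Call $x$ *spoiled* if one of them is heavy.

Take $x$ uniformly at random, and fix which sample is used for each $t_j$. The displayed line is then uniform among the lines in its direction, so it is heavy with probability at most $\eta d$. Since $q^d\le8^dN$, the expected number of spoiled points is at most
$$q^d\cdot du^{d-1}\cdot\eta d\le\delta N/(4b).$$
By Markov's inequality, we can fix the sets $T_i$ so that (∗) holds and at most $\delta N/(2b)$ points are spoiled. Call a clause *clean* if it has no spoiled variable. Every assignment violates at least $\delta N/2$ clean clauses.

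Let $\alpha:T_1\times\dots\times T_d\to\mathbb F_q$ be any function, and let $x$ be unspoiled. We claim that at most one selection on $\mathcal L(x)$ agrees with $\alpha$. In direction 1, the values on $T_1$ are prescribed by $\alpha$, so (∗) determines the polynomials. In direction $i>1$, the values on $T_i$ are prescribed by the lines of $\mathcal L(x)$ in direction $i-1$, and (∗) applies again. This proves the claim.

The line of $\mathcal L(x)$ in direction $d$ contains $x$. Define an assignment $g_\alpha$ by giving each unspoiled variable $x$ its value under this unique selection, if the selection exists. Give all other variables the value 0.

There are at most $q^{u^d}$ assignments $g_\alpha$. Each violates at least a $\delta/(2b)$ fraction of the clean clauses. By sampling and a union bound, there is a collection of $O(u^d\log q)$ clean clauses that contains a violated clause for every $g_\alpha$.

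Let $\mathcal L$ be the union of $\mathcal L(x)$ over the variables $x$ of these clauses. Then $|\mathcal L|=O(u^{2d-1}\log q)\le w$. The lines of $\mathcal L$ in direction 1 cover the grid $T_1\times\dots\times T_d$, so any selection on $\mathcal L$ induces some $\alpha$. By the claim, it agrees with $g_\alpha$ on the variables of the chosen clauses, and so it falsifies one of them. Thus $\mathcal L$ refutes $S$.

### Conclusion

If the instance requires the empty set to be hit, then $\Phi$ is unsatisfiable by completeness. Otherwise run the assumed approximation algorithm. The soundness and completeness bounds differ by the factor
$$\frac{\eta B}{2s}=N^{\beta-1/d-o(1)}.$$
By (12), for large $N$ this exceeds the approximation ratio $O(|\Omega|^\gamma)=O(N^{\gamma(1+\beta)})$. We therefore decide satisfiability in time $2^{N^{\beta+o(1)}}\le2^{M^{\beta+o(1)}}$. ∎

**Remark on computing the decomposition.** If no decomposition is supplied, one of width $O(t\sqrt{\log t})$ can be found in polynomial time, where $t$ is now the treewidth [11]. The polynomial-time ratio in Theorem 1 then becomes $O(\sqrt t\,\log^{3/4}t)$, and Theorem 2 is unchanged.
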